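# Maximal diphoton signal from scalar loops in the Alternative Left-Right Symmetric Model and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest diphoton width that loops of charged scalars can give to a neutral scalar of mass $M$ below their pair threshold. After resumming the bubble chains, which is exact at leading order in the inverse number $1/N$ of charged fields, we obtain an optimal closed-form limit that is independent of all trilinear and quartic couplings. It implies $\Gamma_{\gamma\gamma}/M\le0.0136\,\alpha^2\,\mathrm{Tr}\,Q^4$, and it vanishes at threshold, where the one-loop width is largest. We apply it to the scalar $\tilde n$ of the $E_6$ motivated Alternative Left-Right Symmetric Model (ALRSM), for which a signal of 2–8 fb at 750 GeV had been proposed. With one leptoquark above 1.5 TeV and one slepton doublet, no choice of couplings gives more than 1.1 fb in this approximation. Independently of the $1/N$ expansion, a long-lived vacuum and Yukawa couplings up to unity limit the signal from soft trilinear terms to 0.10 fb for one generation, and to 0.91 fb for three generations with arbitrary flavor mixing.

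## I. Introduction

The diphoton excess near 750 GeV in the first 13 TeV data of the LHC has disappeared with more statistics [1]. It raised a question that concerns every diphoton search: how large can a two-photon width be when it is generated by charged scalars? A trilinear scalar coupling has no Landau pole, and the loop function peaks at the pair threshold, so a large enhancement seems possible. Hati [2] used both features in the ALRSM [3]. With trilinear couplings 14 times the mass of the scalar in the loop, he found a signal of 2–8 fb for the scalar $\tilde n$. A similar mechanism was proposed for a sneutrino in Ref. [4].

Several limitations of this mechanism are known. Large trilinear couplings destabilize the vacuum [5]. Salvio, Staub, Strumia and Urbano [6] computed the maximal width allowed by vacuum decay numerically, for degenerate scalars. Their maximum lies at threshold and grows with the quartic couplings. Nilles and Winkler [7] made a related computation in supersymmetry, for maximally mixed sfermions. Tree-level unitarity shows where the one-loop formula fails [8], but not what the width is beyond that point.

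Other work goes beyond one loop. Bodwin, Chung and Wagner [9] showed, in a nonrelativistic treatment, that mixing with the two-particle states can remove the threshold enhancement. The light-by-light sum rule [10] also constrains spin-zero resonances [11], and it has been verified in the bubble-chain approximation for one scalar with a contact interaction [12]. To our knowledge, the maximal width at arbitrary couplings has not been determined.

In this work we determine it, at leading order in $1/N$, for any spectrum of charged scalars and any number of neutral fields. The result is Eq. (12). It rests on a multichannel form of the old observation that the positivity of the wave function renormalization limits an on-shell coupling [13]. We then use it, together with a separate argument from vacuum decay, to replace the parameter choice of Ref. [2] by upper limits on the signal.

The paper is arranged as follows. Section II recalls the parts of the ALRSM that we need. In section III we derive the maximal width and apply it to $\tilde n$. In section IV we treat vacuum decay with three generations. Section V contains our conclusions.

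## II. The Alternative Left-Right Symmetric Model in brief

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_{R'}\times U(1)_{Y'}$, with couplings $g_s,g_L,g_R,g'$ and $Q=T_{3L}+T_{3R'}+Y'$. Each $\mathbf{27}$ of $E_6$ contains the superfields [2,3]

$$
\begin{aligned}
&h:(3,1,1,-\tfrac13),\qquad (h^c,u^c):(\bar3,1,2,-\tfrac16),\\
&(e^c,n):(1,1,2,\tfrac12),\qquad (\nu_E,E):(1,2,1,-\tfrac12).
\end{aligned}\tag{1}
$$

It also contains a bidoublet $(1,2,2,0)$, one column of which is $(E^c,N_E^c)$. The superpotential terms containing $n$ are

$$
W\supset-\lambda_3^{aij}\,n_ah_ih^c_j+\lambda_5^{aij}\,n_a\,(E_iE^c_j-\nu_{Ei}N^c_{Ej}).\tag{2}
$$

Soft trilinear terms of the same form have independent coefficients.

We assume that $R$ parity is conserved, and we neglect electroweak symmetry breaking in the loops. The fields $(\tilde h_i,\tilde h_i^{c*})$ then form six color triplets of charge $-1/3$. The fields $\tilde E^{(c)}$ belong to weak doublets, which we call slepton doublets as in Ref. [2].

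The resonance is a real field $S$ of mass $M$, with $\delta\tilde n_a=e_aS/\sqrt2$ and $\sum_a|e_a|^2=1$. As in Ref. [2], we consider the signal generated by $\tilde h^{(c)}$ and $\tilde E^{(c)}$ loops with masses above $M/2$. Fermion loops and mixing with the Higgs boson are not included.

## III. Diphoton signal from $\tilde n$ decay at arbitrary coupling

In this section we show that the width saturates when the trilinear couplings grow, and we compute the saturation value. The argument applies to any scalar sector, and we specialize to the ALRSM at the end.

Let $X_i$ be complex scalar multiplets of mass $m_i>M/2$ and dimension $d_i$, and let $q_i=\mathrm{Tr}_iQ^2$. Put $x_i=M^2/4m_i^2=\sin^2\theta_i$. On-shell couplings $g_iSX_i^\dagger X_i$ give the standard width [14]

$$
\Gamma_{\gamma\gamma}=\frac{\alpha^2M^3}{1024\pi^3}\Big(\sum_i g_iL_i\Big)^2,\qquad
L_i=\frac{q_iF(x_i)}{m_i^2},\qquad F(x)=\frac{\theta^2-x}{x^2}.\tag{3}
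$$

At lowest order $g_i$ equals the Lagrangian coupling. That identification fails for the couplings of interest here.

Let $O_A$ be the Hermitian gauge-singlet bilinears. These are the $X_i^\dagger X_i$, together with the real and imaginary parts of $X_i^\dagger X_j$ for equal representations. Take any number of neutral fields $S_a$, with

$$
V\supset\tfrac12\sum_aM_a^2S_a^2+\sum_{a,A}t_{aA}S_aO_A+\tfrac12\sum_{A,B}\lambda_{AB}O_AO_B.\tag{4}
$$

The real vectors $t_a$ and the real symmetric matrix $\lambda$ are arbitrary. Summing the bubble chains gives the real symmetric amplitude matrix below threshold,

$$
T=(1-K\Pi)^{-1}K,\qquad K(s)=-\lambda+\sum_a\frac{t_at_a^T}{M_a^2-s},\qquad
\Pi(s)=\int\frac{\rho(s')\,ds'}{s'-s}.\tag{5}
$$

The subtraction constant in $\Pi$ will drop out. The spectral matrix $\rho$ is diagonal and non-negative. For $X_i^\dagger X_i$ one has $\rho_i=d_i\beta_i/16\pi^2$, where $\beta_i=(1-4m_i^2/s')^{1/2}$, and hence

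$$
\Pi_i'(M^2)=\frac{d_iD(x_i)}{16\pi^2M^2},\qquad D(x)=\frac{2\theta}{\sin2\theta}-1.\tag{6}
$$

Suppose that each $X_i$ comes in $N$ copies, counted in $d_i$ and $q_i$, with $t_a\propto N^{-1/2}$, $\lambda\propto1/N$ and the other scalar couplings scaled accordingly. Equation (5) is then exact at leading order in $1/N$, however large the rescaled couplings are [15]. Crossed-channel exchange, the momentum dependence of the $X_i$ self-energies, and loops of neutral fields are suppressed by $1/N$. We use this approximation throughout this section. We also work at lowest order in the gauge couplings, so we do not describe the narrow Coulombic region at threshold.

The physical neutral states are the poles $T\simeq R_k/(M_k^2-s)$ below the lowest threshold. The residue is $R_k=\sum gg^T$, summed over the states of mass $M_k$. Their total width is given by Eq. (3) with $(g\cdot L)^2$ replaced by $L^TR_kL$. The components of $L$ along flavor off-diagonal bilinears vanish, because the photon does not change flavor.

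To bound the residues, write $T_1=T(s_1)$, $T_2=T(s_2)$, and similarly for $K$ and $\Pi$. Using $T_2=K_2(1-\Pi_2K_2)^{-1}$, we have

$$
T_1-T_2=(1-K_1\Pi_1)^{-1}\big[K_1-K_2+K_1(\Pi_1-\Pi_2)K_2\big](1-\Pi_2K_2)^{-1}.
$$

Define $z_a(s)=(1-K\Pi)^{-1}t_a/(M_a^2-s)$. The identity becomes

$$
\frac{T_1-T_2}{s_1-s_2}=\int\frac{T_1\,\rho(s')\,T_2\,ds'}{(s'-s_1)(s'-s_2)}+\sum_az_a(s_1)z_a(s_2)^T.\tag{7}
$$

The contact interactions have dropped out, and both terms on the right are positive kernels.

For $s_1=s_2$, Eq. (7) reads $T'=T\Pi'T+\sum_az_az_a^T$, with $\Pi'$ positive definite. A pole of $T$ of order $p$ gives a singularity of order $p+1$ on the left and at least $2p$ on the right. Every pole is therefore simple, and $z_a\simeq\zeta_{ak}/(M_k^2-s)$ has at most a simple pole.

Now multiply Eq. (7) by $(M_k^2-s_1)(M_l^2-s_2)$ and let $s_1\to M_k^2$, $s_2\to M_l^2$. This gives

$$
\delta_{kl}R_k=\int\frac{R_k\,\rho(s')\,R_l\,ds'}{(s'-M_k^2)(s'-M_l^2)}+\sum_a\zeta_{ak}\zeta_{al}^T.\tag{8}
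$$

For $k=l$ we obtain $R\ge R\Pi'R$ as a matrix inequality. The symmetric matrix $\hat R=\Pi'^{1/2}R\,\Pi'^{1/2}$ thus obeys $\hat R\ge\hat R^2$, so its eigenvalues lie in $[0,1]$. Hence

$$
0\le R\le\Pi'(M^2)^{-1},\tag{9}
$$

and in particular every state has

$$
g^T\Pi'(M^2)\,g\le1.\tag{10}
$$

Equations (3), (6) and (9) give $L^TRL\le\sum_iL_i^2/\Pi_i'$, with $L_i^2/\Pi_i'=256\pi^2q_i^2\mathcal H(x_i)/(d_iM^2)$ and

$$
\mathcal H(x)=\frac{x^2F^2}{D}=\frac{(\theta^2/\sin^2\theta-1)^2}{2\theta/\sin2\theta-1}.\tag{11}
$$

This is our main result:

$$
\boxed{\ \frac{\Gamma_{\gamma\gamma}}{M}\le\frac{\alpha^2}{4\pi}\sum_i\frac{q_i^2}{d_i}\,\mathcal H(x_i)\ }\tag{12}
$$

The same argument limits the leading-order width into gluons. One replaces $\alpha^2q_i^2$ by $8\alpha_s^2I_i^2$, where $I_i$ is the Dynkin index.

The limit cannot be improved for any spectrum. Given a vector $g$ with $g^T\Pi'g<1$, take $\lambda=0$ and a single neutral field with $t=g/(1-g^T\Pi'g)^{1/2}$. Choose its mass parameter $M_0$ so that the pole lies at $M$. Then

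$$
T=\frac{tt^T}{M_0^2-s-t^T\Pi t},\qquad R=\frac{tt^T}{1+t^T\Pi't}=gg^T.\tag{13}
$$

The denominator of $T$ decreases strictly with $s$ below threshold, so there is no other pole there, and no tachyon. The whole interior of the ellipsoid (10) is therefore realized. Taking $g\propto\Pi'^{-1}L$ and $t\to\infty$ saturates Eq. (12).

Some values of the elementary function (11) are:

| $m/M$ | 0.5 | 0.501 | 0.51 | 0.53 | 0.55 | 0.6 | 1 | 2 |
|---|---|---|---|---|---|---|---|---|
| $\mathcal H$ | 0 | 0.072 | 0.151 | 0.170 | 0.165 | 0.139 | 0.045 | 0.0106 |

Its maximum is $0.1702$, at $m\simeq0.53M$. Since $q_i^2/d_i\le\mathrm{Tr}_iQ^4$, we find for $\alpha=1/137$

$$
\frac{\Gamma_{\gamma\gamma}}{M}\le0.0136\,\alpha^2\,\mathrm{Tr}\,Q^4\simeq7.2\times10^{-7}\,\mathrm{Tr}\,Q^4.\tag{14}
$$

This differs from the one-loop maximum of Ref. [6] in three ways:

- It does not grow with the quartic couplings.
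- It is linear in the number of fields, whereas the one-loop width at fixed coupling is quadratic.
- The contribution of a multiplet vanishes like $\sqrt{1-x}$ at its threshold, in line with the suppression seen in Ref. [9].

Several nearby states, which were suggested in Ref. [2] as a way to broaden the peak, do not remove the ceiling. The loop function has the dispersive form

$$
L_i(s)=\int\frac{\rho_i\varphi_i\,ds'}{s'-s},\qquad
\rho_i\varphi_i=\frac{q_i}{m_i^2}\,(1-\beta_i^2)^2\,\mathrm{artanh}\,\beta_i.\tag{15}
$$

Write $L_{(k)}=L(M_k^2)$, and define

$$
\Sigma=\sum_kL_{(k)}^TR_kL_{(k)},\qquad \psi(s')=\sum_k\frac{R_kL_{(k)}}{s'-M_k^2}.
$$

Equation (8) gives $\int\psi^T\rho\psi\le\Sigma$, while Eq. (15) gives $\Sigma=\int\varphi^T\rho\psi$. The Cauchy–Schwarz inequality then yields

$$
\Sigma\le\int\varphi^T\rho\,\varphi\,ds'=128\pi^2J\sum_i\frac{q_i^2}{d_im_i^2},
$$

where

$$
J=\int_0^1(1-\beta^2)^2\,\mathrm{artanh}^2\beta\,d\beta=\frac{2\pi^2}{45}-\frac13.
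$$

Summed over all states below threshold, we therefore have

$$
\sum_k\frac{\Gamma_{\gamma\gamma}^{(k)}}{M_k^3}\le\frac{\alpha^2J}{8\pi}\sum_i\frac{q_i^2}{d_im_i^2}.\tag{16}
$$

This is an $S$-wave form of the light-by-light sum rule [10,12]. For one state it gives $\mathcal H\le2Jx<0.211x$, which also bounds $\mathcal H$ without any numerical evaluation. Since $\mathcal H/x=0.2007$ at $m=0.58M$, the constant in Eq. (16) is within 5% of the best possible one.

We now return to the ALRSM. Define

$$
u=\frac{M}{16\pi}\sum_{\rm triplets}\frac{g_iF(x_i)}{m_i^2},\qquad
w=\frac{M}{16\pi}\sum_{\rm doublets}\frac{g_iF(x_i)}{m_i^2}.\tag{17}
$$

The widths into photons, gluons and $SU(2)_L$ gauge bosons are

$$
\frac{4\pi\Gamma_{\gamma\gamma}}{M}=\alpha^2\Big(w+\frac u3\Big)^2,\qquad
\frac{4\pi\Gamma_{gg}}{M}=c_3u^2,\qquad
\frac{4\pi\Gamma_{SU(2)}}{M}=c_2w^2,\tag{18}
$$

with $c_3=2K_{gg}\alpha_s^2$ and $c_2=3\alpha_2^2/4$. The total width is at least $\Gamma_{gg}+\Gamma_{SU(2)}$. The $WW$, $ZZ$ and $Z\gamma$ channels were omitted in Ref. [2], but gauge invariance requires them [7,16].

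We set $M=750$ GeV and $\alpha_2=1/30$. From Ref. [2] we take $\alpha_s=0.092$, $K_{gg}=2$, and the 13 TeV cross section $\sigma_{\rm SM}=738$ fb for a Standard Model Higgs boson of this mass. The top loop, normalized to one for a heavy top, has $|A_t|=1.196$. With $v=246$ GeV,

$$
\sigma(pp\to S)=\sigma_{\rm SM}\Big(\frac{6\pi v\,u}{M|A_t|}\Big)^2=\sigma_0u^2,\qquad\sigma_0=1.97\times10^4\ {\rm fb}.\tag{19}
$$

Equation (10) confines the amplitudes to an ellipse,

$$
\frac{u^2}{u_0^2}+\frac{w^2}{w_0^2}\le1,\qquad
u_0^2=\frac13\sum_{\rm triplets}\mathcal H(x_i),\qquad w_0^2=\frac12\sum_{\rm doublets}\mathcal H(x_i).\tag{20}
$$

Let $\Delta=c_3u^2+c_2w^2$. Multiplying $\Delta$ by the left side of the inequality (20), we find

$$
\sqrt\Delta\ge|uw|\Big(\frac{\sqrt{c_3}}{w_0}+\frac{\sqrt{c_2}}{u_0}\Big),\qquad
\sqrt\Delta\ge\frac{\sqrt{c_3}\,u^2}{u_0}.
$$

The signal $\sigma_{\gamma\gamma}=\sigma(pp\to S)\,{\rm BR}(S\to\gamma\gamma)$ is at most $\sigma_0\alpha^2u^2(w+u/3)^2/\Delta$. Therefore

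$$
\sigma_{\gamma\gamma}\le\sigma_0\alpha^2\Big[\Big(\frac{\sqrt{c_3}}{w_0}+\frac{\sqrt{c_2}}{u_0}\Big)^{-1}+\frac{u_0}{3\sqrt{c_3}}\Big]^2.\tag{21}
$$

The spectrum of Ref. [2] has one triplet with $m\ge2M$ and one doublet. The function $D=d(x^2F)/dx$ has a power series with positive coefficients that starts at order $x$. It follows that $F$ increases with $x$ and that $xF\le D/2$, so $\mathcal H\le xF/2$. With $F(1/16)=0.345$ this gives $u_0^2\le0.0036$, while $w_0^2\le0.0852$. Thus

$$
\sigma_{\gamma\gamma}\le1.1\ {\rm fb}\tag{22}
$$

for all couplings and all slepton masses above $M/2$.

The resummation matters at the couplings of Ref. [2]. A trilinear coefficient $14m$ with maximal mixing corresponds to $t=14m/\sqrt2$. For masses of 1.5 TeV and 400 GeV, the factor $(1+t^T\Pi't)^{-1}$ in Eq. (13) is $0.44$.

Since the multiplicities here are only 3 and 2, Eq. (22) may receive sizable $1/N$ corrections, which we have not computed. The argument of the next section does not use that expansion.

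## IV. Vacuum decay and three generations in the ALRSM

In this section we show that, unless new fields are added to stabilize the potential, the vacuum lifetime keeps the ALRSM well inside the ellipse (20). We allow arbitrary soft terms and flavor mixing. Trial configurations have been used before to bound bounce actions from above [17], and a shifted quartic coupling appears in the lower bound of Ref. [18].

For canonical scalar fields with $V=0$ in the false vacuum, let $\mathcal T$ and $\mathcal V$ be the Euclidean kinetic and potential integrals. The least bounce action is the infimum of $\mathcal T^2/4|\mathcal V|$ over configurations with $\mathcal V<0$ that approach the vacuum at infinity [19]. A long-lived vacuum needs an action of at least $B=400$ [6,7]. Every configuration must then satisfy

$$
\mathcal T^2+4B\mathcal V\ge0.\tag{23}
$$

Let $\mathbf m^2$ be the $6\times6$ leptoquark mass matrix, and let $\mathbf t$ be the Hermitian matrix of leptoquark couplings to $S$. Excite one color component with real amplitude $\chi$, along any unit vector $\omega\in\mathbb C^6$. Charge conservation forbids odd powers of $\chi$, so $V=V_2+V_3+V_4$ with

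$$
V_2=\tfrac12M^2S^2+m_\omega^2\chi^2,\qquad V_3=\kappa S^3+t_\omega S\chi^2.\tag{24}
$$

Here $m_\omega^2=\omega^\dagger\mathbf m^2\omega$, $t_\omega=\omega^\dagger\mathbf t\,\omega$, and $\kappa$ is arbitrary.

The quartic part depends neither on the soft terms nor on the vacuum expectation values. Let $y$ be the largest singular value of $\sum_ae_a\lambda_3^a$, maximized over unit vectors $e$. For one generation, $y=|\lambda_3|$. Put $p=|\tilde h|^2$ and $q=|\tilde h^c|^2$, so that $p+q=\chi^2$. The $F$ and $D$ terms give

$$
\begin{aligned}
V_4\le{}&y^2\Big[pq+\frac{S^2\chi^2}{2}\Big]+\frac{g_s^2}{6}(p-q)^2\\
&+\frac{g_R^2}{8}\Big(q-\frac{S^2}{2}\Big)^2+\frac{g'^2}{2}\Big(\frac{S^2}{4}-\frac p3-\frac q6\Big)^2.
\end{aligned}\tag{25}
$$

We drop the negative cross terms between $S^2$ and $p,q$. We also use $4pq+(p-q)^2=\chi^4$ and the convexity of the last two terms in $p$ and $q$. This gives $V_4\le\Lambda_SS^4+\Lambda_{SX}S^2\chi^2+\Lambda_X\chi^4$, with

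$$
\begin{aligned}
&\Lambda_S=\frac{g_R^2+g'^2}{32},\qquad\Lambda_{SX}=\frac{y^2}{2},\\
&\Lambda_X=\max\Big(\frac{y^2}{4},\frac{g_s^2}{6}\Big)+\max\Big(\frac{g_R^2}{8}+\frac{g'^2}{72},\frac{g'^2}{18}\Big).
\end{aligned}\tag{26}
$$

Insert the configuration $(2Sf,2\chi f)$ into Eq. (23), where $f=e^{-\xi^2/2}$ and $\xi$ is the Euclidean position. The integrals are $\int f^j=4\pi^2/j^2$ and $\int(\partial f)^2=2\pi^2$. We obtain, for all $S$ and $\chi$,

$$
V_2+\tfrac89V_3+V_4+\epsilon\big(\tfrac12S^2+\chi^2\big)^2\ge0,\qquad\epsilon=\frac{4\pi^2}{B}.\tag{27}
$$

Define

$$
\hat\Lambda_S=\Lambda_S+\frac\epsilon4,\qquad\hat\Lambda_X=\Lambda_X+\epsilon,\qquad
\eta^2=\Lambda_{SX}+\epsilon+2\sqrt{\hat\Lambda_S\hat\Lambda_X}.
$$

At $\chi=0$, Eq. (27) requires $\frac89|\kappa|\le(2\hat\Lambda_S)^{1/2}M$. Choose the sign of the field $S$ so that $t_\omega\le0$. For $S>0$, the left side of Eq. (27) is then at most

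$$
\Big(\frac{MS}{\sqrt2}+\hat\Lambda_S^{1/2}S^2-\hat\Lambda_X^{1/2}\chi^2\Big)^2+(m_\omega-\eta S)^2\chi^2+\big(\Phi-\tfrac89|t_\omega|\big)S\chi^2,
$$

where $\Phi=(2\hat\Lambda_X)^{1/2}M+2\eta m_\omega$. Both squares vanish at $S=m_\omega/\eta$ for a suitable $\chi>0$. Hence

$$
|t_\omega|\le\tfrac98\Big[(2\hat\Lambda_X)^{1/2}M+2\eta\,m_\omega\Big].\tag{28}
$$

For $y\le1$, $g_R=0.65$ and $g'=0.43$, this becomes

$$
|t_\omega|\le1.012M+2.092\,m_\omega.\tag{29}
$$

For comparison, Eq. (29) gives 2.84 TeV at $m_\omega=1$ TeV and $M=744$ GeV. The numerical limit of Ref. [7], for a particular potential with Yukawa coupling 0.97, is 2.34 TeV.

The value $t=14m/\sqrt2$ with $m\ge2M$ violates Eq. (28) even for $\epsilon=5.8$. For $y\le1$, the parameter choice of Ref. [2] therefore has a bounce action below 7.

It remains to sum over flavors. Let all leptoquark masses be at least $2M=1.5$ TeV, so that Eq. (29) gives $|t_\omega|\le2.6\,m_\omega$. At such couplings the one-loop amplitude is adequate, and

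$$
u=\frac{M}{16\pi}\mathrm{Tr}(G\mathbf t),\qquad G=\mathbf m^{-2}F(M^2\mathbf m^{-2}/4).
$$

Every eigenvalue of $G^{1/2}\mathbf tG^{1/2}$ has the form $t_\omega/(\omega^\dagger G^{-1}\omega)$ for some unit vector $\omega$. Since $G^{-1}\ge\mathbf m^2/F(1/16)$, its modulus is at most $2.6F(1/16)/2M$.

Let $r$ be the larger of the numbers of positive and of negative eigenvalues of $\mathbf t$. By Sylvester's law of inertia, $G^{1/2}\mathbf tG^{1/2}$ has at most $r$ eigenvalues of either sign. Consequently

$$
|u|\le0.00893\,r,\qquad\sigma(pp\to S)\le1.57\,r^2\ {\rm fb}.\tag{30}
$$

Whatever the slepton masses and couplings are, Eq. (18) and the Cauchy–Schwarz inequality give

$$
{\rm BR}(S\to\gamma\gamma)\le\alpha^2\Big(\frac1{c_2}+\frac1{9c_3}\Big)\simeq0.064.
$$

Combining the two limits, we find

$$
\boxed{\ \sigma_{\gamma\gamma}\le0.101\,r^2\ {\rm fb}\ }\tag{31}
$$

In the mechanism of Ref. [2], the coupling comes from the trilinear term $\tilde n\tilde h\tilde h^c$. The matrix $\mathbf t$ is then off-diagonal in the blocks $(\tilde h,\tilde h^{c*})$, and its eigenvalues come in opposite pairs. Thus $r$ is at most the number of generations. The signal is at most 0.10 fb for one generation and 0.91 fb for three. For one generation, the production cross section alone is already below 2 fb.

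The same limits hold for the summed signal of several $\tilde n$ states when their mass differences are neglected. Indeed, $u$ is linear in the direction of $S$, so $\sum_ku_k^2$ equals $u^2$ for one real unit combination of these states.

Trilinear couplings from $F$ and $D$ terms can make $r$ as large as 6. Equation (31) still holds, and a 2 fb signal from scalar loops would then require $r\ge5$. We do not exclude that case. All these cross sections use the leading-order branching ratios (18) and the normalization (19).

## V. Conclusions

We have found the maximal diphoton width that scalar loops can generate below threshold, for any spectrum and any trilinear and quartic couplings, at leading order in $1/N$. The limit (12) is optimal. It is largest for charged scalars of mass $0.53M$, where it is $7.2\times10^{-7}M$ per scalar of unit charge, and it vanishes at threshold. A sum over any number of resonances obeys the nearly optimal limit (16). These results apply at any resonance mass, and they do not assume that the vacuum is absolutely stable.

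In the ALRSM, the spectrum proposed for the 750 GeV excess gives at most 1.1 fb in this approximation, even if the trilinear couplings are unlimited. With a long-lived vacuum, $y\le1$ and leptoquarks above 1.5 TeV, soft trilinear terms give at most 0.10 fb for one generation and 0.91 fb for three. The proposed 2–8 fb signal therefore cannot arise in this way. Fermion loops are a different mechanism, which our limits do not constrain. The $1/N$ corrections to Eq. (12) remain to be computed.

## References

[1] ATLAS Collaboration, Phys. Lett. B **822**, 136651 (2021).

[2] C. Hati, arXiv:1601.02457.

[3] E. Ma, Phys. Rev. D **36**, 274 (1987); J. L. Hewett and T. G. Rizzo, Phys. Rept. **183**, 193 (1989).

[4] B. C. Allanach, P. S. B. Dev, S. A. Renner and K. Sakurai, arXiv:1512.07645.

[5] E. Gabrielli, K. Kannike, B. Mele, M. Raidal, C. Spethmann and H. Veermäe, arXiv:1512.05961.

[6] A. Salvio, F. Staub, A. Strumia and A. Urbano, arXiv:1602.01460.

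[7] H. P. Nilles and M. W. Winkler, arXiv:1604.03598.

[8] L. Di Luzio, J. F. Kamenik and M. Nardecchia, arXiv:1604.05746.

[9] G. T. Bodwin, H. S. Chung and C. E. M. Wagner, arXiv:1609.04831.

[10] S. Gerasimov and J. Moulin, Nucl. Phys. B **98**, 349 (1975); V. Pascalutsa and M. Vanderhaeghen, Phys. Rev. Lett. **105**, 201603 (2010).

[11] P. Roig and J. J. Sanz-Cillero, arXiv:1605.03831.

[12] V. Pauk, V. Pascalutsa and M. Vanderhaeghen, arXiv:1304.2223.

[13] B. V. Geshkenbein and B. L. Ioffe, Phys. Rev. Lett. **11**, 55 (1963); S. Weinberg, Phys. Rev. **137**, B672 (1965).

[14] A. Djouadi, Phys. Rept. **459**, 1 (2008); see also Eqs. (8) and (9) of Ref. [6].

[15] S. Coleman, R. Jackiw and H. D. Politzer, Phys. Rev. D **10**, 2491 (1974).

[16] I. Low and J. Lykken, arXiv:1512.09089.

[17] I. Dasgupta, Phys. Lett. B **394**, 116 (1997); U. Sarid, Phys. Rev. D **58**, 085017 (1998).

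[18] R. Sato and M. Takimoto, arXiv:1707.01099.

[19] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. **58**, 211 (1978); K. Blum, M. Honda, R. Sato, M. Takimoto and K. Tobioka, arXiv:1611.04570.
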